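\documentclass[11pt,leqno]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Dgm}{\operatorname{Dgm}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Braiding Vineyards with a Single Plane Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a point travels around a loop in $\R^d$, the persistence diagrams of its distance function on a fixed manifold sweep out a closed vineyard. Chambers, Fillmore, Stephenson and Wintraecken proved that every link is contained in such a vineyard, in any homological degree $l<d-2$. Their manifold is built from the link, crossing by crossing.

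We give a short proof in which the crossings are encoded by the loop alone. For each $n$ we write down one plane curve that has, for every generator of the braid group on $n$ strands, a loop whose vineyard is that generator. Concatenating these loops gives all braids, and a product with a sphere gives all degrees. The method also yields two improvements:
\begin{itemize}
\item The manifold depends only on the degree and the number of strands.
\item The theorem extends to $l=d-2$. In particular, every link appears for a curve in the plane.
\end{itemize}
\end{abstract}

\section{Introduction}

A vineyard~\cite{CEM} records how the points of a persistence diagram move when the underlying function changes. If the change is periodic and the points neither collide nor reach the diagonal, their trajectories form a closed braid. The points may then return permuted, an effect known as monodromy. It was observed in multiparameter persistence by Cerri, Ethier and Frosini~\cite{CEF}, in persistence diagram bundles by Hickok~\cite{Hickok}, and in the directional transform by Arya et al.~\cite{Arya}.

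Chambers, Fillmore, Stephenson and Wintraecken~\cite{BV} studied this effect for the radial transform~\cite{OOT}, which filters a manifold by the distance to an observation point. They showed that there is no restriction on the links that arise. Our first goal is a simpler proof of their theorem.

\begin{theorem}[Vineyards contain all links~\cite{BV}]\label{thm:link}
Let $\mathcal X$ be a link, and let $d\ge3$ and $0\le l<d-2$ be integers. There are a smooth closed submanifold $\M\subset\R^d$ and a closed curve $\gamma$ in $\R^d$ for which the closed $l$-vineyard of the functions $x\mapsto|x-\gamma(t)|$ on $\M$ is a link $\tilde{\mathcal X}\sqcup\mathcal Y$, with $\tilde{\mathcal X}$ ambient isotopic to $\mathcal X$.
\end{theorem}

The proof in~\cite{BV}, the only earlier one we know, places a closed braid near an annulus, adds a turn to each component, and twists the annulus. It locates the critical points by angle and curvature estimates. It then corrects each crossing of the vineyard by displacing strands on the opposite side of the annulus. We replace these steps by an observation about groups. For a fixed manifold, concatenating observation loops multiplies their braids, so it is enough to produce the generators. This takes two linear identities and the implicit function theorem.

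Our second goal is the following sharper statement, which needs one further argument. Its last sentence is the monodromy theorem of~\cite{BV}, in the whole range stated there.

\begin{theorem}[One hypersurface for all braids]\label{thm:hyp}
Let $n\ge2$ and $0\le l\le d-2$. There is a smooth closed connected hypersurface $\M$ of $\R^{l+2}\subset\R^d$ with the following property. For every braid $\beta$ on $n$ strands there is a loop $\gamma$ along which the distance functions on $\M$ are Morse, the closed $l$-vineyard is a link, and its ordinary vines form the closure of $\beta$. If $d\ge3$, then $\gamma$ can be taken smooth and simple.

Moreover, monodromy of every order $k\ge2$ occurs in $\R^d$, in each degree up to $d-2$ for ordinary persistence and up to $d-1$ for extended persistence.
\end{theorem}

Several ideas come from earlier work. From~\cite{BV} we keep the use of Alexander's theorem, of a closed curve whose minima all lie below its maxima, and of a sphere factor to raise the degree. The change of pairing when two critical values pass each other goes back to~\cite{CEM}; see~\cite{CEHO} for functions of one variable. The closest work to our local step is that of Chambers, Fillmore, Mukherjee, Roy, Stephenson and Wintraecken~\cite{Singular}. They identify the transversal self-crossings of the symmetry set (type $A_1^2/A_1^2$) as the only source of monodromy along small loops for generic plane curves; see also~\cite{GM} on points of multiplicity. Lemma~\ref{lem:twist} is an instance of this known local mechanism. Generating braids by lassos around singular parameters is classical for algebraic curves~\cite{Cog}. Our contribution is a curve on which these local exchanges generate the whole braid group, and the resulting proof.

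\section{Preliminaries}

\subsection{Links and braids}

Let $\Conf_n$ be the space of $n$-element subsets of $\R^2$. A loop in $\Conf_n$ traces a \emph{closed braid} in $\Sp^1\times\R^2$. We regard it as a link by embedding $\Sp^1\times\R^2$ in $\R^3$ as the standard open solid torus. Homotopic loops give ambient isotopic links.

We draw braid diagrams by projecting to the second coordinate, the \emph{height}. The configurations with distinct heights form a contractible set. Hence a path with both ends in this set defines an element of the braid group $B_n=\pi_1(\Conf_n)$, and a path that stays in the set is trivial. A path whose diagram has a single crossing, between the $k$th and $(k+1)$st lowest strands, represents $\sigma_k$ or $\sigma_k^{-1}$. The elements $\sigma_1,\dots,\sigma_{n-1}$ generate $B_n$. See~\cite{BB} for these standard facts. All links are tame.

\begin{theorem}[Alexander~\cite{Alexander}]\label{thm:alex}
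Every link is ambient isotopic to the closure of a braid in $B_n$ for some $n\ge2$.
\end{theorem}

\subsection{Persistence, vineyards and monodromy}

Homology has coefficients in a field. As in~\cite{BV}, $\Dgm_r(f)$ denotes the extended persistence diagram~\cite{CEH09} of $f\colon\M\to\R$ in degree $r$. It is the diagram of the groups $H_r(\{f\le a\})$ for increasing $a$ (the way up), followed by the groups $H_r(\M,\{f\ge a\})$ for decreasing $a$ (the way down). The \emph{ordinary} points are those that are born and die on the way up. They are exactly the finite points of the usual persistence diagram. We write points as (birth, death), so the height of a point is its death value.

We use three standard facts.
\begin{itemize}
\item \emph{Elder rule} (see~\cite{Curry}). When two components of a sublevel set merge, the one with the larger minimum dies.
\item \emph{Duality}~\cite{CEH09}. For a Morse function $f$ on a circle, $\Dgm_1(f)$ is the reflection of $\Dgm_0(f)$ in the diagonal. It has no ordinary points, and the diagrams of higher degree are empty.
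\item \emph{K\"unneth formula.} For $l\ge1$ there is an isomorphism $H_r(A\times\Sp^l,A'\times\Sp^l)\cong H_r(A,A')\oplus H_{r-l}(A,A')$, natural in the pair $(A,A')$. So the function $g(x,y)=f(x)$ on $\M\times\Sp^l$ satisfies
\begin{equation}\label{eq:kunneth}
\Dgm_r(g)=\Dgm_r(f)\sqcup\Dgm_{r-l}(f),
\end{equation}
and the same holds for the ordinary points alone.
\end{itemize}

The \emph{closed $l$-vineyard} of a loop of functions $f_t$ is the set $\{(t,z):z\in\Dgm_l(f_t)\}\subset\Sp^1\times\R^2$. In all our examples the points of the diagram are distinct, stay off the diagonal and move continuously. The vineyard is then a closed braid, and its components are the \emph{vines}. The \emph{order of monodromy} is the order of the permutation of the points after one period.

\section{Braiding and monodromy from one curve}

The proof of Theorem~\ref{thm:link} has three parts.
\begin{itemize}
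\item For a function on a circle whose maxima are almost sorted, we read off the diagram from the critical values. One turn around a tie of two minima and two maxima gives a generator $\sigma_k^{\pm1}$ (Section~\ref{sec:elder}).
\item We construct a plane curve for which all $n-1$ of these ties can be reached from a region where the maxima are sorted (Section~\ref{sec:curve}).
\item We multiply the curve by a sphere (Section~\ref{sec:braiding}).
\end{itemize}

\subsection{Braids and the elder rule}\label{sec:elder}

Fix $n\ge2$. For $(b,D)\in\R^n\times\R^n$ and $1\le k<n$, put
\[
X_k=b_{k+1}-b_k,\qquad Y_k=D_{k+1}-D_k .
\]
Let $\Omega_k$ be the open set defined by
\[
(X_k,Y_k)\ne(0,0),\qquad D_j<D_{j'}\ \text{ for all } j<j' \text{ with } (j,j')\ne(k,k+1),
\]
and let $\Omega=\Omega_1\cup\dots\cup\Omega_{n-1}$. At a point of $\Omega$, at most one $Y_k$ is nonpositive. Define
\[
\Pi(b,D)=\{(b_1,D_1),\dots,(b_n,D_n)\},
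\]
\emph{except that $b_k$ and $b_{k+1}$ trade places if $X_k<0$ and $Y_k<0$.} The $n$ points are distinct, because two of them have equal heights only if some $Y_k=0$, and then $X_k\ne0$. When $X_k=0$ or $Y_k=0$, the trade would not change the set. Hence $\Pi\colon\Omega\to\Conf_n$ is continuous.

\begin{lemma}[The diagram for almost sorted maxima]\label{lem:elder}
Let $f$ be a Morse function on a circle whose minima and maxima have the values $b_0,D_1,b_1,\dots,D_n,b_n,D_{n+1}$ in cyclic order. Suppose that $b_0<b_j<D_{j'}<D_{n+1}$ for all $1\le j,j'\le n$, and that $(b,D)=(b_1,\dots,b_n,D_1,\dots,D_n)\in\Omega$. Then $\Dgm_0(f)$ consists of the ordinary points $\Pi(b,D)$ and the point $(b_0,D_{n+1})$.
\end{lemma}

\begin{proof}
All $n+1$ arcs of the sublevel set are born before any of them merge. For $j\le n$, the maximum $D_j$ joins the arc containing the minimum $b_{j-1}$ to the arc containing $b_j$. If $D_1\le\dots\le D_n$, the arc of $b_0$ absorbs the others in turn, giving the points $(b_j,D_j)$.

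If $D_k>D_{k+1}$, the only change is that the arcs of $b_k$ and $b_{k+1}$ merge with each other before they are absorbed. Their points are $(\max(b_k,b_{k+1}),D_{k+1})$ and $(\min(b_k,b_{k+1}),D_k)$, in agreement with $\Pi$. In both cases the class of $b_0$ dies at the start of the way down, at $\max f=D_{n+1}$.
\end{proof}

\begin{lemma}[One turn gives one crossing]\label{lem:twist}
Take a loop in $\Omega_k$ along which $(X_k,Y_k)$ runs once around an ellipse centred at the origin, starting where $Y_k>0$. Its image under $\Pi$ represents $\sigma_k$ or $\sigma_k^{-1}$.
\end{lemma}

\begin{proof}
Only the $k$th and $(k+1)$st lowest points can have equal heights. They do so at the two moments when $Y_k$ changes sign.

Near the moment with $X_k>0$, the two points are $(b_k,D_k)$ and $(b_{k+1},D_{k+1})$, so their strands cross. Near the moment with $X_k<0$, they are
\[
\bigl(b_k,\min(D_k,D_{k+1})\bigr)\quad\text{and}\quad\bigl(b_{k+1},\max(D_k,D_{k+1})\bigr),
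\]
so their strands touch in the diagram without crossing. Since $b_k\ne b_{k+1}$, we can remove this contact by lowering the first point slightly. Exactly one crossing remains.
\end{proof}

\subsection{The plane curve}\label{sec:curve}

\begin{proposition}[All braids in the plane]\label{prop:curve}
There are a smooth simple closed curve $C\subset\R^2$ and a compact set $Q\subset\R^2\setminus C$, depending only on $n$, such that the functions $f_q(x)=|x-q|$ on $C$, for $q\in Q$, have the following properties.
\begin{enumerate}
\item[(a)] Each $f_q$ is Morse with $2n+2$ critical points. The diagram $\Dgm_0(f_q)$ has $n$ ordinary points and one other point. These are distinct, lie above the diagonal, and move continuously with $q$.
\item[(b)] Every braid in $B_n$ is traced by the ordinary points along some loop in $Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Identify $\R^2$ with $\mathbb C$, and put
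\[
N=n+1,\qquad \theta_m=\frac{m\pi}{N},\qquad u_m=e^{i\theta_m},\qquad v_m=iu_m,\qquad \kappa=2\sin\frac\pi N .
\]
Then $u_{m+1}-u_{m-1}=\kappa v_m$ and $\ip{v_m}{v_{m+1}}=\cos(\pi/N)$. Choose any smooth $2\pi$-periodic function $w$ with
\[
w(\theta_{2j})=j\kappa\cos\frac\pi N,\quad w(\theta_{2j-1})=j\kappa\quad(1\le j\le n),\qquad w(\theta_0)=-5,\quad w(\theta_{2n+1})=12 .
\]
The curve $C$ is the polar graph
\begin{equation}\label{eq:curve}
c_\eps(\theta)=\bigl(2-\cos N\theta+\eps\,w(\theta)\bigr)e^{i\theta}
\end{equation}
for a small $\eps>0$. The radius is positive, so the curve is smooth and simple. We observe it from the points $q=\eps p$ with $|p|\le2$.

\medskip\noindent\textbf{Step 1: the critical values.}
For small $|\eps|$, the distance $|c_\eps(\theta)-\eps p|$ is a smooth function of $(\eps,p,\theta)$. At $\eps=0$ it equals $2-\cos N\theta$, and its $\eps$-derivative there is $w(\theta)-\ip{e^{i\theta}}{p}$.

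The function $2-\cos N\theta$ has nondegenerate minima of value $1$ at the $\theta_{2j}$, nondegenerate maxima of value $3$ at the $\theta_{2j-1}$, and no other critical points. By the implicit function theorem and compactness, for small $\eps$ and all $|p|\le2$ the function $f_{\eps p}$ has exactly $2N$ critical points. They are nondegenerate and depend smoothly on $(\eps,p)$. The $\theta$-derivative vanishes at a critical point, so its motion does not affect the critical value to first order. The values of the minima and maxima are therefore
\[
1+\eps\,b_j^\eps(p)\quad(0\le j\le n),\qquad 3+\eps\,D_j^\eps(p)\quad(1\le j\le n+1),
\]
where the continuous functions $b_j^\eps$ and $D_j^\eps$ converge uniformly, as $\eps\to0$, to the affine functions
\[
b_j(p)=w(\theta_{2j})-\ip{u_{2j}}{p},\qquad D_j(p)=w(\theta_{2j-1})-\ip{u_{2j-1}}{p}.
\]
Let $L^\eps(p)$ and $L(p)$ be the vectors in $\R^n\times\R^n$ formed by these functions for $1\le j\le n$.

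\medskip\noindent\textbf{Step 2: the generators.}
By the choice of $w$, at $L(p)$ we have, for $1\le k<n$,
\begin{equation}\label{eq:XY}
X_k=\kappa\ip{v_{2k+1}}{v_{2k}-p},\qquad Y_k=\kappa\ip{v_{2k}}{v_{2k}-p}=\kappa\bigl(1-\ip{v_{2k}}{p}\bigr).
\end{equation}
On the open unit disc all $Y_k$ are positive, so the deaths are sorted. At the boundary point $p=v_{2k}$ we have $X_k=Y_k=0$, while $Y_j>0$ for $j\ne k$, because $v_{2j}$ is a different unit vector. Thus the inequalities $D_j<D_{j'}$ that define $\Omega_k$ hold at $v_{2k}$, and hence on a closed disc of some radius $r<1$ about $v_{2k}$.

Let $\lambda_k$ be the lasso that runs straight from $0$ to $(1-r)v_{2k}$, once around the boundary of this disc, and straight back (Figure~\ref{fig:lassos}). The vectors $v_{2k}$ and $v_{2k+1}$ are linearly independent. By~\eqref{eq:XY}, the map $p\mapsto(X_k,Y_k)$ therefore sends the boundary circle to an ellipse centred at the origin. The straight parts of $\lambda_k$ lie in the open unit disc and contribute no crossings. So $L$ maps $\lambda_k$ into $\Omega$, and by Lemma~\ref{lem:twist} the loop $\Pi\circ L\circ\lambda_k$ represents $\sigma_k^{\pm1}$. Orient $\lambda_k$ so that it represents $\sigma_k$.

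Let $K$ be the union of the $n-1$ lassos. Replacing each letter $\sigma_k^{\pm1}$ of a braid word by $\lambda_k^{\pm1}$ gives a loop in $K$ that $\Pi\circ L$ maps to the given braid.

\medskip\noindent\textbf{Step 3: fixing $\eps$.}
The set $L(K)$ is compact and $\Omega$ is open. So for small $\eps$ the segment from $L(p)$ to $L^\eps(p)$ lies in $\Omega$ for every $p\in K$, and for $p=0$ the deaths stay sorted along it. Hence $\Pi\circ L^\eps$ and $\Pi\circ L$ give the same braid on every loop in $K$ based at $0$.

Since $n\kappa<2\pi$, for $|p|\le2$ and $1\le j\le n$ we have $b_0\le-3<-2\le b_j$ and $D_j<9<10\le D_{n+1}$. So for small $\eps$ the function $f_{\eps p}$ satisfies the hypotheses of Lemma~\ref{lem:elder} for every $p\in K$. Its ordinary points are the image of $\Pi(L^\eps(p))$ under $(x,y)\mapsto(1+\eps x,3+\eps y)$, a map that does not change braids. The remaining point is $(\min f_{\eps p},\max f_{\eps p})$, which is born strictly before the others. Thus (a) and (b) hold with $Q=\eps K$.
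\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.7]
\fill[gray!15] (0,0) circle (1);
\draw (-1,-1.5) -- (-1,0.9) node[above] {$Y_1=0$};
\draw (-1.5,-1) -- (0.9,-1) node[right] {$Y_2=0$};
\draw[dashed] (-0.6,-0.4) -- (-1.45,0.45) node[left] {$X_1=0$};
\draw[dashed] (0.4,-0.6) -- (-0.45,-1.45) node[below] {$X_2=0$};
\draw[very thick,blue] (0,0) -- node[above] {$\lambda_1$} (-0.75,0);
\draw[very thick,blue] (-1,0) circle (0.25);
\draw[very thick,red] (0,0) -- node[right] {$\lambda_2$} (0,-0.75);
\draw[very thick,red] (0,-1) circle (0.25);
\fill (0,0) circle (0.03) node[above right] {$0$};
\fill (-1,0) circle (0.03);
\fill (0,-1) circle (0.03);
\end{tikzpicture}
\caption{The $p$-plane for $n=3$. The deaths are sorted on the shaded unit disc, and the lassos encircle $v_2=-1$ and $v_4=-i$. The loop $(\lambda_1\lambda_2^{-1})^2$ gives the figure-eight knot, and $(\lambda_1\lambda_2^{-1})^3$ gives the Borromean rings.}
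\label{fig:lassos}
\end{figure}

\subsection{Vineyard braiding}\label{sec:braiding}

\begin{proof}[Proof of Theorem~\ref{thm:link}]
By Theorem~\ref{thm:alex}, $\mathcal X$ is ambient isotopic to the closure of some $\beta\in B_n$ with $n\ge2$. Take the curve $C$ of Proposition~\ref{prop:curve} and a loop $q(t)$ in $Q$ along which the ordinary points trace $\beta$. Put $\gamma(t)=(q(t),0)\in\R^2\times\R^{d-2}$. For $l=0$, take $\M=C\times\{0\}$, and the proposition gives the result.

For $l\ge1$, take
\[
\M=C\times\Sp^l\subset\R^2\times\R^{l+1}\subset\R^d ,
\]
where $\Sp^l$ is the unit sphere. This is possible because $l+3\le d$. The distance from $\gamma(t)$ to $(x,y)\in\M$ is $\sqrt{f_{q(t)}(x)^2+1}$. By~\eqref{eq:kunneth}, its diagram in degree $l$ is
\[
\Dgm_0(f_{q(t)})\sqcup\Dgm_l(f_{q(t)}),
\]
up to applying the increasing map $a\mapsto\sqrt{a^2+1}$ to both coordinates. This map does not change the link.

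The second summand is empty for $l\ge2$. For $l=1$ it is the reflection of the first, so it lies on the other side of the diagonal. In both cases the points are distinct and move continuously, so the whole closed vineyard is a link. Its ordinary vines form the closure $\tilde{\mathcal X}$ of $\beta$, and the other vines form $\mathcal Y$.
\end{proof}

The proof covers non-extended persistence as well. There the finite points trace exactly $\tilde{\mathcal X}$.

\subsection{Hypersurfaces and vineyard monodromy}

To save one dimension we replace $C\times\Sp^l$ by a thin tube around $C$, similar to the offsets of~\cite{BV}. Only here do we need the stability theorem~\cite{CEH07,CEH09,CSGO}. It says that for tame functions $f,g$ on a closed manifold, the bottleneck distance between $\Dgm_r(f)$ and $\Dgm_r(g)$ is at most $\|f-g\|_\infty$, and likewise for their ordinary parts.

\begin{lemma}[No new vines]\label{lem:count}
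Let $(g_q)$ be a continuous family of tame functions on a closed manifold, indexed by a compact set. Suppose that each $g_q$ has exactly $m$ persistence points in all degrees together, none on the diagonal and no two of the same degree equal. Then there is $\delta_0>0$ with the following property. If $(F_q)$ is a continuous family of Morse functions with $m$ critical points each and $\|F_q-g_q\|_\infty\le\delta_0$, then along every loop and in every degree the two families have isotopic closed vineyards, with ordinary vines corresponding to ordinary vines.
\end{lemma}

\begin{proof}
By stability the $m$ points of $g_q$ move continuously. By compactness we can choose $\delta_0$ so that, in the maximum norm, they stay more than $4\delta_0$ from the diagonal and from the other points of their degree. By stability again, each has its own partner within $\delta_0$ in the diagram of $F_q$, and ordinary points correspond to ordinary points.

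Each critical point of $F_q$ accounts for one birth or death on the way up and one on the way down. So $F_q$ has at most $m$ persistence points, and the partners are all of them. They move continuously by stability, and sliding each point straight to its partner gives the isotopy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
For $l=0$, take $\M=C$. For $l\ge1$, write $c=c_\eps$, and let $\M\subset\mathbb C\times\R^l$ be the image of
\[
(\theta,y)\mapsto\bigl(c(\theta)+\delta y_0e^{i\theta},\ \delta y_1,\dots,\delta y_l\bigr),\qquad y=(y_0,\dots,y_l)\in\Sp^l .
\]
For $0<\delta<\min|c|$ this is an embedding of $\Sp^1\times\Sp^l$. The distance $F_q$ from $(q,0)$, for $q\in Q$, differs by at most $\delta$ from $g_q(\theta,y)=f_q(c(\theta))$, and
\[
F_q^2=g_q^2+\delta^2+2\delta y_0h_q(\theta),\qquad h_q(\theta)=|c(\theta)|-\ip{e^{i\theta}}{q}.
\]
We may assume that $\eps$ was chosen small enough that $h_q>0$.

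The critical points of $F_q$ are then the pairs with $y_0=\pm1$ and $\theta$ critical for $f_q(c(\theta))^2\pm2\delta h_q(\theta)$. For small $\delta$, uniformly in $q$, each sign gives $2N$ nondegenerate values of $\theta$. At these points the Hessian of $F_q^2$ is block diagonal, with $y$-block $\mp2\delta h_q(\theta)I$. So $F_q$ is Morse with $4N$ critical points.

By duality and~\eqref{eq:kunneth}, $g_q$ has $4N$ persistence points, off the diagonal and distinct in each degree. Its ordinary points of degree $l$ are those of $\Dgm_0(f_q)$. For small $\delta$, Lemma~\ref{lem:count} and Proposition~\ref{prop:curve}(b) now give the first assertion.

If $d\ge3$, general position gives a smooth simple loop arbitrarily close to $\gamma$. Its distance functions are still Morse with the same number of critical points, so by Lemma~\ref{lem:count} its vineyard is isotopic to that of $\gamma$.

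Finally, take $n=k$ and $\beta=\sigma_1\cdots\sigma_{k-1}$, whose permutation is a $k$-cycle. The points of $\Dgm_0(f_q)$, and by duality those of $\Dgm_1(f_q)$, are then permuted by a $k$-cycle with one fixed point. This gives monodromy of order $k$ in every degree $l\le d-2$, for ordinary and for extended persistence. For degree $d-1$, take $l=d-2$. By~\eqref{eq:kunneth} and Lemma~\ref{lem:count} (or directly, if $l=0$), the extended vineyard of $\M$ in degree $l+1$ is isotopic to that of $\Dgm_1(f_q)$. Its monodromy also has order $k$.
\end{proof}

\section{Conclusions and open questions}

The knotting of a vineyard can come entirely from the motion of the observer, with an unknotted manifold that stays fixed. The proof uses little about the curve beyond the first-order expansion in Step~1, and this allows two variations.

First, replacing the constant $2$ in~\eqref{eq:curve} by a constant $R>N^2+1$ only shifts the critical values. It makes $C$ strictly convex, since for small $\eps$ the radius then exceeds its second derivative. Second, the height of the space curve $\bigl(e^{i\theta},\,2-\cos N\theta+\eps w(\theta)\bigr)$ in the direction $(-\eps p,1)$ has the same expansion as in Step~1. Hence every braid also occurs in the degree-$0$ directional transform of a curve in $\R^3$. By contrast, Arya et al.~\cite{Arya} showed that the degree-$0$ directional transform of a planar star-shaped polygon in general position has no monodromy.

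We leave two questions open.
\begin{itemize}
\item[-] In the plane our observation loops retrace themselves. Does every link occur for some plane curve and a \emph{simple} planar loop?
\item[-] Which subgroups of $B_n$ arise from the observation loops of a fixed curve, and can they be read off from its symmetry set?
\end{itemize}

\end{document}
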